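# Gaussian fluctuations of non-Hermitian matrix ensembles with dependent entries: from traces of polynomials to non-analytic statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear eigenvalue statistics of complex non-Hermitian random matrices, with non-analytic test functions and without any independence or invariance assumption. Suppose that the rescaled entries have a joint log-density with bounded Hessian and satisfy a Poincaré inequality, and that the expected norm of the matrix is bounded. We prove that the variance of every linear statistic with a $W^{2,p}$ test function, $p>1$, is bounded independently of the dimension. In the absence of outliers, such a statistic is approximated in variance by traces of fixed polynomials in $X$ and $X^*$. This gives central limit theorems for Gaussian matrices with arbitrary bounded mean and non-degenerate covariance, and for uniformly convex matrix models. The proof combines a dimension-free bound on the expected inverse of a random matrix with a div-curl argument applied to Girko's formula. As an application, we bound the tail of the Wiener chaos expansion of linear statistics uniformly in the dimension.

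**Key words:** Central limit theorems; Correlated entries; Girko's formula; Non-Hermitian random matrices; Stochastic localization; Wiener chaos.

**Mathematics Subject Classification:** 60B20; 60F05; 60H07.

## 1 Introduction

### 1.1 Overview and main results

For an $N\times N$ random matrix $X$ with eigenvalues $\lambda_1,\dots,\lambda_N$, put
$$\mathcal L_N(f)=\sum_{j=1}^N f(\lambda_j).$$
Nourdin and Peccati [18] used the universality of Wiener chaos to prove a central limit theorem (CLT) for $\mathcal L_N(f)$ when the entries are i.i.d. and $f$ is a polynomial in $z$. They observed [18, Remark 1.2(4)] that this describes only part of the fluctuations, because non-analytic statistics are not combinations of traces of powers. For i.i.d. entries, the non-analytic case was later settled by Cipolloni, Erdős and Schröder [9, 10], using local laws and Dyson Brownian motion.

We show here that, for matrices with a smooth density, independence can be dropped altogether. We also show that traces do determine the non-analytic fluctuations, once the adjoint $X^*$ is allowed to appear in them.

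We regard spaces of complex matrices as real Euclidean spaces, with $\langle A,B\rangle=\operatorname{Re}\operatorname{Tr}A^*B$. We write $|\cdot|$ for Euclidean (Hilbert–Schmidt) norms, $\|\cdot\|$ for operator norms and $\|\cdot\|_{\rm tr}$ for the trace norm. Singular values are ordered as $\sigma_1\le\dots\le\sigma_N$.

**Definition 1.1.** A random vector in a Euclidean space is *$\kappa$-smooth* if it has a density $e^{-V}$ with $V\in C^2$ and $\|\nabla^2V\|\le\kappa$ everywhere. For $K\ge1$, a complex $N\times N$ random matrix $X$ is *$K$-regular* if, with $x=\sqrt N X$:

- **(H1)** $x$ is $K$-smooth;
- **(H2)** $\operatorname{Var}\varphi(x)\le K\,\mathbb E|\nabla\varphi(x)|^2$ for all locally Lipschitz $\varphi$;
- **(H3)** $\mathbb E\|X\|\le K$.

Fix $p\in(1,\infty)$ and $L\ge1$. A *test function* is a real continuous function $f$, supported in the disc $D(0,L)$, whose distributional Laplacian belongs to $L^p$.

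**Theorem 1.2.** *There is a constant $C=C(K,p,L)$ such that the following holds for every $N$ and every $K$-regular matrix $X$.*

(i) *For every test function $f$,*
$$\operatorname{Var}\mathcal L_N(f)\le C\,\|\Delta f\|_{L^p}^2 .$$

(ii) *For all $z,w\in D(0,L)$,*
$$\big|\operatorname{Cov}\big(\log|\det(X-z)|,\ \log|\det(X-w)|\big)\big|\le C\log\big(2+\min(N,|z-w|^{-1})\big).$$

Now let $(X_N)$ be a sequence of $K$-regular matrices, with potentials $V_N$. Assume that the mean eigenvalue distributions $\mu_N=\mathbb E\frac1N\sum_j\delta_{\lambda_j}$ converge weakly to $\rho(z)\,d^2z$. By (H3) and Lemma 4.2 below, this always holds along subsequences.

A test function $f$ is *admissible* if, for almost every $z$ with $\Delta f(z)\ne0$,
$$\text{either}\quad\rho(z)>0\qquad\text{or}\qquad\liminf_{N\to\infty}\mathbb E\,\sigma_1(X_N-z)>0 .\tag{1.1}$$
In particular, every test function supported in the bulk $\{\rho>0\}$ is admissible. A sequence of real random variables $G_N$ is *asymptotically Gaussian* if $\mathbb Ee^{it(G_N-\mathbb EG_N)}-e^{-t^2\operatorname{Var}(G_N)/2}\to0$ for all real $t$.

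**Theorem 1.3.** *Let $f$ be admissible.*

(i) *For every $\varepsilon>0$ there is a self-adjoint non-commutative polynomial $Q$, not depending on $N$, such that*
$$\limsup_{N\to\infty}\operatorname{Var}\big(\mathcal L_N(f)-\operatorname{Tr}Q(X_N,X_N^*)\big)\le\varepsilon .$$

(ii) *If $\int|\nabla f|^2\rho>0$, then $\liminf_N\operatorname{Var}\mathcal L_N(f)>0$.*

(iii) *Assume one of the following:*

- (a) *$\operatorname{Tr}Q(X_N,X_N^*)$ is asymptotically Gaussian for every self-adjoint polynomial $Q$;*
- (b) *$\nabla^2V_N\ge K^{-1}$, and $\|\nabla^2V_N(x)-\nabla^2V_N(x')\|\le\varepsilon_N|x-x'|$ with $\varepsilon_N\to0$.*

*Then $\mathcal L_N(f)$ is asymptotically Gaussian. In particular, if $\int|\nabla f|^2\rho>0$,*
$$\frac{\mathcal L_N(f)-\mathbb E\mathcal L_N(f)}{\sqrt{\operatorname{Var}\mathcal L_N(f)}}\ \xrightarrow{\ \rm Law\ }\ \mathscr N(0,1).$$

**Remark 1.4.**

1. Let $\sqrt NX_N$ be any Gaussian vector in $\mathbb R^{2N^2}$ whose covariance lies between two fixed positive multiples of the identity, and let $\|\mathbb EX_N\|$ be bounded. Then $X_N$ is regular and (b) holds with $\varepsilon_N=0$. This covers elliptic ensembles, variance profiles bounded above and below, full-rank deformations, and correlations with no spatial decay.

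2. If $X_N$ has density proportional to $e^{-NU(X)}$, then $\nabla^2V_N(x)=\nabla^2U(x/\sqrt N)$. So (b) holds when $U$ is uniformly convex and its Hessian is Lipschitz, uniformly in $N$. One example is
$$U(X)=\operatorname{Tr}\Big[X^*X+a\sqrt{1+X^*X}+b\sqrt{1+(X+X^*)^2}\Big]+\operatorname{Re}\operatorname{Tr}(B_NX),$$
with any $a,b\ge0$ and $\|B_N\|$ bounded. Here (H2) follows from convexity, and (H3) from a net argument together with $\mathbb E\nabla U(X_N)=0$.

3. Admissible functions form a vector space, so (iii) also gives multidimensional CLTs. By (i), the variance of $\mathcal L_N(f)$ converges whenever the variances of all polynomial traces do.

4. Theorem 1.2 holds everywhere in the plane, including at edges and among outliers. By (ii), the statistic of $f((\cdot-z_0)/r)$ has variance $O(\log(2/r))$ for all $r\le1$. In Theorem 1.3, some condition like (1.1) is needed. For a Jordan block plus a small multiple of a Ginibre matrix, the eigenvalues near the origin converge to the zeros of a Gaussian analytic function [4], and their linear statistics are not Gaussian.

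5. We do not treat real matrices or discrete entries, and we do not give a closed formula for the limiting variance.

### 1.2 Discussion

**1.** For analytic $f$, CLTs were obtained by Rider and Silverstein [21] and in [18] for i.i.d. entries, and by O'Rourke and Renfrew [20] for elliptic matrices. Chatterjee's second-order Poincaré inequality [6] also allows correlated Gaussian entries. In all these works $\mathcal L_N(f)=\operatorname{Tr}f(X)$ is an analytic function of the entries.

**2.** For non-analytic $f$, Rider and Virág [22] found the Gaussian free field in the Ginibre ensemble; see [2] for normal matrices. The theorems of [9, 10] cover general i.i.d. entries and $f\in H^{2+\varepsilon}$, with an explicit variance. More recent work treats dynamics [5], minors [7] and eigenvalue counts [8], still for i.i.d. entries. Our results do not contain these theorems.

For correlated entries, Alt and Krüger [1] proved a local law of large numbers, for centered matrices with decaying correlations. To our knowledge, neither a bounded variance nor a CLT for non-analytic $f$ was known for general correlated entries, even Gaussian ones.

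**3.** For Hermitian matrices, the analogues of Theorem 1.2(i) and Theorem 1.3(i) follow at once from (H2), since $\operatorname{Tr}f(X)$ is a Lipschitz function of the entries; compare [14]. Eigenvalues of non-normal matrices are not Lipschitz, so that argument is unavailable.

**4.** Śniady [24] showed that, after a small Gaussian perturbation, the moments of $(X,X^*)$ determine the limiting eigenvalue distribution. Theorem 1.3(i) is a counterpart at the level of fluctuations, which are $N$ times smaller.

**5.** Several tools are borrowed. Lemma 2.2 uses the conditioning argument of Sankar, Spielman and Teng [23] and the negative second moment identity of [25]. Formula (2.2) is the regularization of Haagerup and Schultz [15], in finite dimension. Lemma 4.2 adapts Thoma's isotropic averaging for Coulomb gases [26]. Section 3.1 is a form of Eldan's stochastic localization [12], and Section 5.2 follows [6, 19]. Proposition 3.3 is inspired by compensated compactness [17] and velocity averaging [13].

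### 1.3 Proof of Theorems 1.2 and 1.3: the strategy

For $\eta\ge0$ and $g\in L^p(D(0,L))$, set
$$u_\eta(Y)=\tfrac12\log\det(Y^*Y+\eta^2),\qquad F_\eta[g]=\frac1{2\pi}\int g(z)\,u_\eta(X-z)\,d^2z .$$
Girko's formula reads $\mathcal L_N(f)=F_0[\Delta f]$. We observe $x$ through an additive Gaussian noise of variance $s$, and write covariances as integrals over $s$. The argument has three parts.

**I.** For a $\kappa$-smooth matrix $x$, we prove $|\mathbb E\,x^{-1}|\le C\sqrt\kappa$, with no dependence on $N$ or on the mean. It follows that level $s$ contributes at most $C\,ds/s$ to the variance of $u_\eta(X-z)$.

**II.** The gradient of $u_\eta(X-z)$ is almost annihilated by multiplication by $(X-z)^*$. The multipliers at $z$ and $w$ differ by a nonzero scalar. Since gradients are curl-free, this forces the two gradients to be almost orthogonal on average when $s$ is small. The resulting gain makes the integral over $s$ converge.

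**III.** For fixed $s$ and $z$ in the bulk, the effect of $\eta$ on the conditional mean of the gradient vanishes as $\eta\to0$, uniformly for large $N$. Thus $F_0$ can be replaced by the smooth function $F_\eta$.

### 1.4 An application to Wiener chaos expansions

A trace of a fixed polynomial in a Gaussian matrix lies in finitely many Wiener chaoses. Our estimates show that this remains approximately true for non-analytic statistics. Put $c=\frac15(1-\frac1p)$.

**Theorem 1.5.** *Let $X$ be $K$-regular and let $f$ be a test function. Let $G$ be an independent complex Ginibre matrix with entries of variance $1/N$. There is $C=C(K,p,L)$ such that*
$$\mathbb E\operatorname{Var}\big(\mathcal L_N(f)\,\big|\,X+\sqrt t\,G\big)\le C\,t^{c}\,\|\Delta f\|_{L^p}^2,\qquad t>0 .$$
*If $X$ is Gaussian and $\Pi_k$ is the projection on its $k$th Wiener chaos, then*
$$\sum_{k\ge d}\mathbb E\big(\Pi_k\mathcal L_N(f)\big)^2\le C\,d^{-c}\,\|\Delta f\|_{L^p}^2,\qquad d\ge1 .$$

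Sections 2, 3 and 4 carry out parts I, II and III. Section 5 completes the proofs of Theorems 1.3 and 1.5.

## 2 Main tool: the expected inverse of a smooth matrix

In this section, $C$ denotes absolute constants.

### 2.1 Smooth random vectors

Smoothness is preserved by translations and isometries. If $\xi$ is $\kappa$-smooth and $\Pi$ is an orthogonal projection, then $\Pi\xi$ is $\kappa$-smooth conditionally on $\xi-\Pi\xi$.

For a vector field $Z$, put $\delta Z=\langle\nabla V,Z\rangle-\operatorname{div}Z$. Integration by parts gives
$$\mathbb E\langle\nabla\varphi,Z\rangle=\mathbb E[\varphi\,\delta Z],\qquad
\mathbb E(\delta Z)^2=\mathbb E\operatorname{Tr}\big[(\nabla Z)^2\big]+\mathbb E\,\nabla^2V(Z,Z),\tag{2.1}$$
where $\operatorname{Tr}[(\nabla Z)^2]=\sum_{\alpha,\beta}\partial_\beta Z_\alpha\,\partial_\alpha Z_\beta$. Since $\nabla^2V$ is bounded, these identities extend by density from $C_c^\infty$ to the Sobolev space $H^1(e^{-V})$.

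**Lemma 2.1.** *Let $\xi\in\mathbb C^n$ be $\kappa$-smooth. For a complex orthogonal projection $\Pi$ of rank $m\ge2$ and a matrix $T\neq0$,*
$$\mathbb E|\Pi\xi|^{-2}\le C\kappa/m,\qquad \mathbb E|T\xi|^{-1}\le C\sqrt\kappa/|T| .$$

*Proof.* In real dimension $d$, Taylor's formula gives, at any point $y$,
$$1\ge e^{-V(y)}\int e^{-\langle\nabla V(y),h\rangle-\kappa|h|^2/2}\,dh\ge e^{-V(y)}(2\pi/\kappa)^{d/2}.$$
By conditioning, a projection of complex rank $m\ge1$ therefore has density at most $(\kappa/2\pi)^m$. Hence
$$\mathbb P(|\Pi\xi|\le t)\le\frac{(\kappa t^2/2)^m}{m!}\le\Big(\frac{e\kappa t^2}{2m}\Big)^m.$$
This proves the first bound, and the second when $T$ has rank one.

In general, $|T\xi|^2=|T|^2\sum_i a_i|\xi_i|^2$ in a suitable orthonormal basis, with $a_i\ge0$ and $\sum a_i=1$. By convexity, $|T\xi|^{-1}\le|T|^{-1}\sum_ia_i|\xi_i|^{-1}$. ∎

For a matrix $a$ with linearly independent rows, write $a^+=a^*(aa^*)^{-1}$.

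**Lemma 2.2.** *Let $x$ be a $\kappa$-smooth $N\times N$ matrix.*

(a) *$\mathbb E|x^{-1}T|\le C\sqrt\kappa\,|T|$ for every deterministic $T$.*

(b) *If $a$ is obtained from $x$ by deleting $k$ rows, $1\le k<N$, then $\mathbb E|a^+|^2\le C\kappa N/k$.*

(c) *$\mathbb E\,\sigma_i(x)^{-1}\le C\sqrt{\kappa N}/i$ for $1\le i\le N$.*

*Proof.* (a) For a unit vector $v$ we have $|x^{-1}v|=|v^*x\psi|^{-1}$, where $\psi$ is a unit vector in the kernel of $(1-vv^*)x$. Conditioning on this matrix and using Lemma 2.1 gives $\mathbb E|x^{-1}v|\le C\sqrt\kappa$. If $\gamma$ is an independent standard complex Gaussian vector, then $|x^{-1}T|\le C\,\mathbb E_\gamma|x^{-1}T\gamma|$ and $\mathbb E|T\gamma|\le|T|$. This gives (a).

(b) The quantity $|a^+|^2$ is the sum, over the rows of $a$, of the inverse squared distance from that row to the span of the other rows. Each distance is the norm of a projection of rank $k+1$. Condition on the other rows of $x$ and apply Lemma 2.1.

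(c) For $i=1$, take $T=1$ in (a). Next, $a^*a\le x^*x$, and $a^*a$ has $k$ zero eigenvalues. Hence $k\,\sigma_{2k}(x)^{-2}\le|a^+|^2$ when $2k\le N$. Apply (b) with $k=\lfloor i/2\rfloor$. ∎

### 2.2 A dimension-free bound

Lemma 2.2(a) gives $\mathbb E|x^{-1}|\le C\sqrt{\kappa N}$, which is the right order for a Ginibre matrix. Taking the expectation inside the norm removes the factor $\sqrt N$.

**Theorem 2.3.** *Every $\kappa$-smooth complex square matrix satisfies $|\mathbb E\,x^{-1}|\le C\sqrt\kappa$.*

*Proof.* By Lemma 2.1 we may assume $N\ge2$. Let $a$ consist of the first $N-1$ rows of $x$. Let $P=1-a^+a$ be the rank-one projection on $\ker a$. Then
$$x^{-1}=[\,a^+,\,0\,]+Px^{-1}.$$
Since $|\operatorname{Tr}(Px^{-1}T)|\le|x^{-1}T|$, Lemma 2.2(a) gives $|\mathbb EPx^{-1}|\le C\sqrt\kappa$. It remains to bound $\mathbb Ea^+$. We condition on the last row, so that $a$ is $\kappa$-smooth.

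Let $(E_\alpha)$ be a real orthonormal basis of the $(N-1)\times N$ matrices. For matrices $T$ of the appropriate sizes,
$$\sum_\alpha E_\alpha TE_\alpha=0,\qquad\sum_\alpha E_\alpha^*TE_\alpha^*=0,\qquad\sum_\alpha E_\alpha^*TE_\alpha=2\operatorname{Tr}(T)\,1 .$$
Where $a$ has full rank,
$$\partial_\alpha P=-a^+E_\alpha P-PE_\alpha^*(a^+)^* .$$
The remaining matrices form a closed set of real codimension four, which almost every coordinate line avoids. Together with Lemma 2.2(b), this shows that $P\in H^1$.

Fix an $N\times(N-1)$ matrix $M$. Consider the matrix-valued vector field with components $Z_\alpha=ME_\alpha P$. The formulas above give
$$\sum_\alpha\langle\partial_\alpha P,Z_\alpha\rangle=-2\langle a^+,M\rangle,\qquad\sum_\alpha|Z_\alpha|^2=2|M|^2 .$$
Summing first over $\alpha$, we also find
$$\begin{aligned}\sum_{\alpha,\beta}\langle\partial_\beta Z_\alpha,\partial_\alpha Z_\beta\rangle
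&=\operatorname{Re}\sum_{\alpha,\beta}\operatorname{Tr}\big[(\partial_\beta P)E_\alpha^*M^*ME_\beta(\partial_\alpha P)\big]\\
&=-2\operatorname{Re}\sum_\beta\operatorname{Tr}(M^*ME_\beta a^+)\operatorname{Tr}\big[(\partial_\beta P)P\big]=0,\end{aligned}$$
because $\operatorname{Tr}P^2$ is constant.

Apply (2.1) to each real matrix coordinate and sum. The second identity gives $\mathbb E|\delta Z|^2\le2\kappa|M|^2$. Since $|P|=1$, the first then gives
$$2\,|\mathbb E\langle a^+,M\rangle|=|\mathbb E\langle P,\delta Z\rangle|\le\sqrt{2\kappa}\,|M| .$$
Thus $|\mathbb Ea^+|\le\sqrt{\kappa/2}$. ∎

### 2.3 Regularization

For $\eta>0$, put $R_\eta(Y)=Y^*(YY^*+\eta^2)^{-1}$, so that $\nabla u_\eta=R_\eta^*$. Let $S=G_1G_2^{-1}$, where $G_1,G_2$ are independent matrices with i.i.d. standard complex Gaussian entries. Then
$$u_\eta(Y)=\mathbb E_S\,u_0(Y+\eta S),\qquad R_\eta(Y)=\mathbb E_S\,(Y+\eta S)^{-1}.\tag{2.2}$$
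Indeed, $Y+\eta S=WG_2^{-1}$ with $W=YG_2+\eta G_1$. The matrix $W$ has the law of $(YY^*+\eta^2)^{1/2}G_1$, and Gaussian regression gives $\mathbb E[G_2\mid W]=R_\eta(Y)W$.

**Corollary 2.4.** *Let $\sqrt NX$ be $\kappa$-smooth, and let $\eta>0$. Then $|\mathbb ER_\eta(X)|\le C\sqrt{\kappa N}$. Moreover $u_\eta\ge u_0$, and*
$$\mathbb E(u_\eta-u_0)(X)\le C\kappa^{1/4}N\sqrt\eta,\qquad
\mathbb E\big[(u_\eta-u_0)(X)^k\big]\le C\sqrt\kappa\,N^{k+1}\eta\quad(k=2,4).\tag{2.3}$$

*Proof.* The first claim follows from (2.2) and Theorem 2.3, applied conditionally on $S$. For (2.3), with $x=\sqrt NX$, write
$$(u_\eta-u_0)(X)\le\sum_i\log\big(1+\eta\sqrt N/\sigma_i(x)\big).$$
Then use Lemma 2.2(c), together with $\log(1+t)\le\sqrt t$ and $\log^k(1+t)\le Ct$. ∎

## 3 Decorrelation of log-determinants and proof of Theorem 1.2

From now on, constants may depend on $K,p,L$. In this section $X$ is $K$-regular and $x=\sqrt NX$.

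### 3.1 Observing the matrix through Gaussian noise

Let $y_s=x+W_s$, where $W$ is an independent standard Brownian motion in $\mathbb R^{2N^2}$. Let $e^{-V_s}$ be the density of $y_s$, and put $s_0=1/(4K)$. For $0\le r<s\le s_0$, define
$$\mathcal P_{r,s}\varphi(y)=\mathbb E[\varphi(y_r)\mid y_s=y],\qquad\varphi_s=\mathcal P_{0,s}\varphi .$$
Inside expectations, a function with index $s$ is evaluated at $y_s$.

Put $t=s-r$, and suppose that $\|\nabla^2V_r\|\le2K$. The law of $y_r$ given $y_s=y$ has potential $V_r+|\cdot-y|^2/(2t)$, whose Hessian lies between $1/(2t)$ and $3/(2t)$. This law is therefore $3/(2t)$-smooth. By the Brascamp–Lieb inequality [3], it has Poincaré constant at most $2t$.

Let $\xi=y_r-\mathbb E[y_r\mid y_s]$. Differentiation gives
$$\nabla\mathcal P_{r,s}\varphi=t^{-1}\operatorname{Cov}(\varphi,\xi\mid y_s),\qquad\nabla^2\mathcal P_{r,s}\varphi=t^{-2}\operatorname{Cov}(\varphi,\xi\otimes\xi\mid y_s).\tag{3.1}$$
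The Poincaré inequality bounds the conditional variance of $\langle v,\xi\rangle$ by $2t|v|^2$, and that of $\langle\xi,T\xi\rangle$ by $16t^2|T|^2$. Applying Cauchy–Schwarz to each coordinate of $\varphi$ and summing, we get, for $\varphi$ with values in any Euclidean space,
$$|\nabla\mathcal P_{r,s}\varphi|\le\sqrt{2/t}\,\sup|\varphi|,\qquad|\nabla^2\mathcal P_{r,s}\varphi|\le(4/t)\sup|\varphi| .\tag{3.2}$$

All this applies when $r=0$. Then (3.1) and the Poincaré inequality show that $\varphi\mapsto\varphi_s$ at most doubles Lipschitz constants. Since $\nabla V_s=(\nabla V)_s$, we obtain $\|\nabla^2V_s\|\le2K$ for all $s\le s_0$. So the preceding statements hold for every $r<s$.

For Lipschitz $\varphi,\psi$, we have the covariance formula
$$\operatorname{Cov}(\varphi(x),\psi(x)\mid y_s)=\int_0^s\mathcal P_{r,s}\langle\nabla\varphi_r,\nabla\psi_r\rangle\,dr .\tag{3.3}$$
To see this, note that $e^{-V_r}$, $e^{-V_r}\varphi_r$ and $e^{-V_r}\psi_r$ solve the heat equation. Hence
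$$\big(\partial_r-\tfrac12\Delta\big)\big(e^{-V_r}\varphi_r\psi_r\big)=-e^{-V_r}\langle\nabla\varphi_r,\nabla\psi_r\rangle,$$
and (3.3) is Duhamel's formula.

**Lemma 3.1.** *Let $\varphi$ be smooth and Lipschitz, and put $B_s=B_s[\varphi]=(\nabla\varphi)_s$. Then*
$$B_s=\nabla\varphi_s+e_s,\qquad e_s=\int_0^s\mathcal P_{r,s}\big(\nabla^2V_r\,\nabla\varphi_r\big)\,dr .\tag{3.4}$$
*For $q\in\{2,\infty\}$, with norms taken under the law of $y_s$,*
$$\|\nabla\varphi_s\|_{L^q}\le\|B_s\|_{L^q}+4K\int_0^s\|B_r\|_{L^q}\,dr .\tag{3.5}$$
*Finally, $\mathbb E|B_s|^2$ is non-increasing in $s$, and*
$$\operatorname{Var}\varphi(x)\le C\int_0^{s_0}\mathbb E|B_s|^2\,ds .\tag{3.6}$$

*Proof.* Integration by parts under the conditional law gives $B_s=\operatorname{Cov}(\varphi,\nabla V+x/s\mid y_s)$. Now (3.4) follows from (3.1) and (3.3).

By (3.4), $\|\nabla\varphi_s\|_{L^q}\le\|B_s\|_{L^q}+2K\int_0^s\|\nabla\varphi_r\|_{L^q}dr$. Integrating this and using $2Ks_0=\frac12$ gives $\int_0^s\|\nabla\varphi_r\|_{L^q}dr\le2\int_0^s\|B_r\|_{L^q}dr$. This proves (3.5).

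The monotonicity is Jensen's inequality, because $B_s=\mathcal P_{r,s}B_r$. By (H2), $y_{s_0}$ has Poincaré constant at most $K+s_0$. Hence (3.3) gives
$$\operatorname{Var}\varphi(x)\le(K+s_0)\,\mathbb E|\nabla\varphi_{s_0}|^2+\int_0^{s_0}\mathbb E|\nabla\varphi_s|^2ds .$$
Now (3.6) follows from (3.5) and the monotonicity. ∎

### 3.2 A transport equation

Fix $\eta>0$ and $z\in D(0,L)$. Put $Y=X-z$ and $h(x)=h^z(x)=u_\eta(Y)$. Write
$$Y_s=\mathbb E[Y\mid y_s],\qquad\Lambda_s=1+\|Y_s\|,\qquad\Theta_s=Y_s^*\,\nabla h_s ,$$
where the last expression is a product of $N\times N$ matrices. By (H2) and (H3), $\mathbb E\Lambda_s^2\le C$. No constant below depends on $\eta$.

Let $(E_\alpha)$ now be a real orthonormal basis of the $N\times N$ matrices. Then $\sum E_\alpha^*E_\alpha=\sum E_\alpha E_\alpha^*=2N$. By (3.1), $\partial_\alpha Y_s=N^{-1/2}\sum_\beta\Gamma_{\alpha\beta}E_\beta$, where $\Gamma=s^{-1}\operatorname{Cov}(x\mid y_s)$ has norm at most $2$. Therefore, for every matrix $T$,
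$$\sum_\alpha|(\partial_\alpha Y_s)T|^2\le8|T|^2,\qquad\sum_\alpha|(\partial_\alpha Y_s^*)T|^2\le8|T|^2 .\tag{3.7}$$

**Proposition 3.2.** *For $0<s\le s_0$, the following bounds hold pointwise:*
$$|B_s[h]|+|\nabla h_s|\le Cs^{-1/2},\qquad|e_s|\le Cs^{1/2},\qquad|\nabla^2h_s|\le Cs^{-1},$$
$$|\Theta_s|\le C\Lambda_s,\qquad|\nabla\Theta_s|\le C\Lambda_s\,s^{-1/2}.$$

*Proof.* We have $\nabla h=N^{-1/2}R_\eta(Y)^*$. Corollary 2.4, applied to the law of $x$ given $y_s$, yields $|B_s|\le Cs^{-1/2}$. Then (3.5) bounds $\nabla h_s$. By (3.4) and (3.2),
$$|e_s|\le Cs^{1/2},\qquad|\nabla e_s|\le C\int_0^s\frac{dr}{\sqrt{r(s-r)}}\le C .$$
Since $B_s=\mathcal P_{s/2,s}B_{s/2}$, the bounds (3.2) also give $|\nabla B_s|\le Cs^{-1}$ and $|\nabla^2B_s|\le Cs^{-3/2}$. In particular $|\nabla^2h_s|\le Cs^{-1}$.

The matrix
$$\chi=Y^*\nabla h=N^{-1/2}\,Y^*(YY^*+\eta^2)^{-1}Y$$
satisfies $|\chi|\le1$. Since $Y^*$ is affine in $x$, formula (3.1) gives
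$$\chi_s=Y_s^*B_s+\frac s{\sqrt N}\sum_\alpha E_\alpha^*\,\partial_\alpha B_s .$$
For any matrices $T_\alpha$ we have $|\sum E_\alpha^*T_\alpha|^2\le2N\sum|T_\alpha|^2$. Consequently
$$|Y_s^*B_s|\le1+\sqrt2\,s|\nabla B_s|\le C,\qquad|\nabla(Y_s^*B_s)|\le|\nabla\chi_s|+\sqrt2\,s|\nabla^2B_s|\le Cs^{-1/2}.$$
Finally $\Theta_s=Y_s^*B_s-Y_s^*e_s$. The last term is controlled by (3.7) and the bounds on $e_s$ and $\nabla e_s$. ∎

### 3.3 The div-curl estimate

**Proposition 3.3.** *For distinct $z,w\in D(0,L)$ and $0<s\le s_0$,*
$$\big|\mathbb E\langle\nabla h_s^z,\nabla h_s^w\rangle\big|\le\frac Cs\,\min\Big(1,\frac{s^{1/5}}{|z-w|}\Big).$$

*Proof.* The bound $C/s$ follows from Proposition 3.2.

For the other bound, let $\omega=(w-z)/|w-z|$. Let $\mathcal M$ be the real-linear operator $T\mapsto\omega\,(Y^z_s)^*T$, and let $\mathcal M^{\sf t}$ be its transpose. Consider the vector field
$$Z=\mathcal M^{\sf t}\nabla h_s^z=\bar\omega\,Y_s^z\,\nabla h_s^z .$$
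Since $\omega\big((Y_s^z)^*-(Y_s^w)^*\big)=|z-w|$, identity (2.1) for the law of $y_s$ gives
$$|z-w|\;\mathbb E\langle\nabla h_s^z,\nabla h_s^w\rangle=\mathbb E\big[(h_s^w-\mathbb Eh^w_s)\,\delta Z\big]-\mathbb E\langle\nabla h_s^z,\omega\Theta_s^w\rangle .\tag{3.8}$$
The last term is $O(s^{-1/2})$. By (3.3), the Poincaré inequality for $y_{s_0}$, and Proposition 3.2,
$$\operatorname{Var}h_s^w=\operatorname{Var}h^w_{s_0}+\int_s^{s_0}\mathbb E|\nabla h_r^w|^2dr\le C\log(1/s).$$

It remains to estimate $\delta Z$. Let $H=\nabla^2h_s^z$, viewed as a symmetric operator on $\mathbb R^{2N^2}$. The product rule and (3.7) give
$$\nabla Z=\mathcal M^{\sf t}H+D_1,\qquad\nabla(\omega\Theta^z_s)=\mathcal MH+D_2,\qquad|D_1|+|D_2|\le Cs^{-1/2}.$$
The second relation shows that $|\mathcal MH|\le C\Lambda_ss^{-1/2}$.

The operator $\mathcal M^{\sf t}H$ need not be this small. However, (2.1) involves only the trace of its square, and the symmetry of $H$ gives
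$$\operatorname{Tr}\big[(\mathcal M^{\sf t}H)^2\big]=\operatorname{Tr}\big[(\mathcal MH)^2\big]\le|\mathcal MH|^2 .$$
Hence
$$\operatorname{Tr}\big[(\nabla Z)^2\big]\le|\mathcal MH|^2+2\|\mathcal M\|\,|H|\,|D_1|+|D_1|^2\le C\Lambda_s^2\,s^{-3/2}.$$
Also $\nabla^2V_s(Z,Z)\le C\Lambda_s^2/s$. By (2.1), $\mathbb E(\delta Z)^2\le Cs^{-3/2}$.

The right-hand side of (3.8) is therefore at most $Cs^{-3/4}\sqrt{\log(1/s)}\le Cs^{-4/5}$ in absolute value. ∎

### 3.4 Proof of Theorem 1.2

By (2.3), for fixed $N$, $u_\eta(X-z)\to u_0(X-z)$ in $L^2$ as $\eta\to0$, uniformly in $z$. It is thus enough to prove bounds that are uniform in $\eta>0$.

Let $\gamma=1-1/p$, so that $c=\gamma/5$. For $g\in L^p(D(0,L))$, Hölder's inequality gives
$$\iint\frac{|g(z)|\,|g(w)|}{|z-w|^{\gamma}}\,d^2z\,d^2w\le C\|g\|_{L^p}^2 .$$
We use Proposition 3.3 with $\min(1,t)\le t^\gamma$, and the bound on $e_s$ from Proposition 3.2. This gives
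$$\mathbb E\big|\nabla(F_\eta[g])_s\big|^2+\mathbb E\big|B_s[F_\eta[g]]\big|^2\le C\,s^{c-1}\|g\|_{L^p}^2 .\tag{3.9}$$
By (3.6),
$$\operatorname{Var}F_\eta[g]\le C\|g\|_{L^p}^2\qquad\text{for all }\eta\ge0,\tag{3.10}$$
which proves (i).

For (ii), formula (3.3) gives
$$\operatorname{Cov}(h^z,h^w)=\operatorname{Cov}(h^z_{s_0},h^w_{s_0})+\int_0^{s_0}\mathbb E\langle\nabla h_s^z,\nabla h_s^w\rangle\,ds .$$
The first term is bounded. By Proposition 3.3, the second is $O(\log(2+|z-w|^{-1}))$.

To obtain the bound in terms of $N$, take $\eta=N^{-3}$. Then $|\nabla h|\le N^3$, so $|B_s|^2\le C\min(s^{-1},N^6)$. By (3.6), $\operatorname{Var}h\le C\log(2+N)$. By (2.3), $h-u_0(X-z)$ is bounded in $L^2$. The Cauchy–Schwarz inequality completes the proof. ∎

## 4 The remainder: removing the regularization and proof of Theorem 1.3(i)

For $\theta>0$, put $m_\theta(Y)=\frac1N\operatorname{Tr}(Y^*Y+\theta^2)^{-1}$. The main estimate of this section is the following.

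**Proposition 4.1.** *Let $x=\sqrt NX$ be $\kappa$-smooth, with $\mathbb E|x|<\infty$. For $\eta,\theta\in(0,1)$ and $N\ge\theta^{-2}$,*
$$\frac1N\big|\mathbb ER_\eta(X)-\mathbb EX^{-1}\big|^2\le C_\kappa\Big(\mathbb E\big(1+m_\theta(X)\big)^{-1/2}+\theta^{-5}\sqrt\eta\Big).$$

We first bound the difference in trace norm. We then control its largest singular values.

### 4.1 The eigenvalue density and a bound in trace norm

We use the Schur change of variables [16, Section 6.3]. A matrix with density $e^{-V}$ can be realized as $U(\operatorname{diag}\lambda+T)U^*$, with $U$ unitary and $T$ strictly upper triangular, where $(\lambda,T,U)$ has density proportional to
$$\prod_{i<j}|\lambda_i-\lambda_j|^2\;e^{-V(U(\operatorname{diag}\lambda+T)U^*)}\tag{4.1}$$
with respect to Lebesgue and Haar measure. If the matrix is $\kappa$-smooth, the Hessian of the exponent in $\lambda$ has norm at most $\kappa$.

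**Lemma 4.2.** *For a $\kappa$-smooth matrix, the measure $\mathbb E\sum_j\delta_{\lambda_j}$ has density at most $C\kappa$.*

*Proof.* By scaling, take $\kappa=1$. Fix $z\in\mathbb C$. Let $q_j$ be the density of $\lambda_j$ given all the other variables in (4.1). Let $n_j(R)$ be the number of $i\ne j$ with $\lambda_i\in D(z,R)$.

The mean of $\log|\cdot-\lambda_i|^2$ over $D(z,R)$ is at least its value at $z$. If $t=|\lambda_i-z|/R\le\frac12$, the excess is $t^2-1-\log t^2\ge\frac12$. The mean of the exponent in (4.1) is at least its value at $z$ minus $R^2/4$. Jensen's inequality therefore gives
$$q_j(z)\le\frac{e^{R^2/4-n_j(R/2)/2}}{\pi R^2}\int_{D(z,R)}q_j .$$

Take $R=2^{l_j}$, where $l_j$ is the least $l\ge0$ with $n_j(2^l)\le4^{l+1}$. This choice does not depend on $\lambda_j$. On $\{l_j=l\}$, the exponent above is at most $\frac12-4^{l-1}$. Also, at most $4^{l+1}+1$ indices $j$ satisfy both $l_j=l$ and $\lambda_j\in D(z,2^l)$. Hence
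$$\sum_j\mathbb Eq_j(z)\le\sum_{l\ge0}\frac{4^{l+1}+1}{\pi4^l}\,e^{1/2-4^{l-1}}\le C .\qquad∎$$

**Lemma 4.3.** *Under the assumptions of Proposition 4.1, $\|\mathbb ER_\eta(X)-\mathbb EX^{-1}\|_{\rm tr}\le C_\kappa N\eta^{1/4}$.*

*Proof.* Fix a unitary matrix $U$, and put $\phi_\eta(\zeta)=\frac1N\mathbb Eu_\eta(X+\zeta U)$ for $\zeta\in\mathbb C$. By (2.2), $\phi_\eta$ is the logarithmic potential of the mean eigenvalue distribution of $-U^*(X+\eta S)$. This is also true for $\eta=0$.

Given $S$, that matrix is $\kappa N$-smooth. By Lemma 4.2, its mean eigenvalue distribution has density at most $C\kappa$. So $\phi=\phi_\eta-\phi_0$ is $C^1$, and $|\Delta\phi|\le C_\kappa$. By (2.3), $|\phi|\le C_\kappa\sqrt\eta$.

The interior gradient estimate for Poisson's equation gives, for every $t>0$,
$$|\nabla\phi(0)|\le C\big(t^{-1}\|\phi\|_{L^\infty}+t\|\Delta\phi\|_{L^\infty}\big).$$
With $t=\eta^{1/4}$, this is at most $C_\kappa\eta^{1/4}$. On the other hand,
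$$2\partial_\zeta\phi(0)=\tfrac1N\operatorname{Tr}\big[(\mathbb ER_\eta(X)-\mathbb EX^{-1})U\big].$$
Take the supremum over $U$. ∎

### 4.2 Low-rank directions and proof of Proposition 4.1

Put $r=\lfloor\theta^2N\rfloor$, so that $1\le r<N$, and set
$$\beta=\mathbb E(1+m_\theta(X))^{-1/2}+\theta^{-5}\eta .$$
Let $\tilde x$ stand for either $x$ or $x+\eta\sqrt NS$. We claim that
$$\big|\mathbb E\operatorname{Tr}(\tilde x^{-1}M)\big|\le C_\kappa\sqrt\beta\,|M|\qquad\text{whenever }\operatorname{rank}M\le r .\tag{4.2}$$

*Step 1: reduction to a kernel.* Multiplying $\tilde x$ and $M$ on the left by the same unitary matrix, we may assume that only the first $r$ rows of $M$ are nonzero. Call this block $M_1$. Let $b$ consist of the first $r$ rows of $\tilde x$, and $a$ of the others. Let $\Psi=\Psi(a)$ be an $N\times r$ isometry onto $\ker a$, and put $P=\Psi\Psi^*$.

The first $r$ columns of $\tilde x^{-1}$ form the matrix $\Psi(b\Psi)^{-1}$. Hence
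$$\operatorname{Tr}(\tilde x^{-1}M)=\operatorname{Tr}\big((b\Psi)^{-1}M_1\Psi\big).$$
Given $S$, $a$ and $b(1-P)$, the square matrix $b\Psi$ is $\kappa$-smooth. Theorem 2.3 therefore gives
$$\big|\mathbb E\operatorname{Tr}(\tilde x^{-1}M)\big|\le C\sqrt\kappa\;\mathbb E|MP|\le C\sqrt\kappa\,|M|\,\sup_{|v|=1}\big(\mathbb E|Pv|^2\big)^{1/2}.$$

*Step 2: the kernel is delocalized.* Fix a unit vector $v$, and put $\xi=av$ and $a_v=a(1-vv^*)$. Among the vectors of $\ker a$ whose component along $v$ equals $1$, the shortest is $v-a_v^+\xi$. Thus
$$|Pv|^2=\big(1+|a_v^+\xi|^2\big)^{-1}.$$
Given $S$, $b$ and $a_v$, the vector $\xi$ is $\kappa$-smooth. By Lemma 2.1,
$$\mathbb E|Pv|^2\le\mathbb E\min\big(1,C\sqrt\kappa/|a_v^+|\big).$$

We now bound $|a_v^+|$ from below. Remove the $r$ largest singular values of $S$, and call the resulting matrix $S'$. Then $\|S'\|\le\|G_1\|/\sigma_{r+1}(G_2)$. By Lemma 2.2(c), $\mathbb E\|S'\|\le C\theta^{-2}$.

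After padding with zero rows, $a_v/\sqrt N$ differs from $X$, or from $X+\eta S'$, by a matrix of rank at most $2r+1$. It has exactly $r$ zero singular values. A perturbation of rank $k$ changes $m_\theta$ by at most $k/(N\theta^2)$, and a perturbation of norm $t$ changes it by at most $t/\theta^3$. Therefore
$$|a_v^+|^2\ge m_\theta(X)-\frac{3r+1}{N\theta^2}-\frac{\eta\|S'\|}{\theta^3}.$$
Outside an event of probability at most $C\eta\theta^{-5}$, the right-hand side is at least $m_\theta(X)-5$. Hence $\mathbb E|Pv|^2\le C_\kappa\beta$, and (4.2) follows.

*Step 3: conclusion.* Let $A=\mathbb ER_\eta(X)-\mathbb EX^{-1}$. Split its singular value decomposition as $A=A_1+A_2$, where $A_1$ carries the $r$ largest singular values. By (2.2) and (4.2) with $M=A_1^*$, we have $|A_1|^2\le C_\kappa N\beta$. By Lemma 4.3,
$$|A_2|^2\le\frac{\|A\|_{\rm tr}^2}{r+1}\le C_\kappa N\theta^{-2}\sqrt\eta .$$
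Adding the two bounds proves Proposition 4.1. ∎

### 4.3 Points of the bulk

We return to the sequence $(X_N)$ of Theorem 1.3.

**Lemma 4.4.** *If $z$ is a Lebesgue point of $\rho$ with $\rho(z)>0$, then*
$$\lim_{\theta\to0}\limsup_{N\to\infty}\mathbb E\big(1+m_\theta(X_N-z)\big)^{-1/2}=0 .$$

*Proof.* By (H2), $\operatorname{Var}m_\theta(X_N-z)\le C\theta^{-6}N^{-2}$. It therefore suffices to show that $\liminf_N\mathbb Em_\theta(X_N-z)\to\infty$ as $\theta\to0$.

Suppose not. Let $\nu_N$ be the mean singular value distribution of $X_N-z$. Since $m_\theta$ is monotone in $\theta$, a diagonal argument gives a subsequence along which $\nu_N\to\nu$ weakly, with $\int t^{-2}\,d\nu<\infty$.

Weyl's inequalities between the eigenvalues and singular values of $(X_N-z)^{-1}$ give, for $R>0$,
$$\int\log^+\frac R{|\lambda-z|}\,d\mu_N(\lambda)\le\int\log^+\frac Rt\,d\nu_N(t).$$
By Lemma 2.2(c), $\int t^{-1/2}d\nu_N\le C$, so we may pass to the limit. We obtain
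$$\log2\int_{D(z,R/2)}\rho\ \le\ R^2\int_{t<R}t^{-2}\,d\nu(t)=o(R^2)\qquad(R\to0).$$
This contradicts $\rho(z)>0$. ∎

### 4.4 Proof of Theorem 1.3(i)

Call $g\in L^p(D(0,L))$ *good* if
$$\lim_{\eta\to0}\limsup_{N\to\infty}\operatorname{Var}\big(F_\eta[g]-F_0[g]\big)=0 .\tag{4.3}$$
By (3.10), the good functions form a closed subspace of $L^p$. We first show that $\Delta f$ is good.

We shall use the exponential concentration implied by (H2) [3]: for $1$-Lipschitz $\varphi$,
$$\mathbb P\big(|\varphi(x)-\mathbb E\varphi(x)|>t\big)\le Ce^{-t/C}.\tag{4.4}$$

*Step 1: the bulk.* Suppose that $g$ vanishes outside $\{\rho>0\}$. Let $0<\eta'<\eta<1$ and $0<s_*<s_0$. Apply (3.6) to $\varphi=F_\eta[g]-F_{\eta'}[g]$. Using (3.9) for $s\le s_*$ and monotonicity for $s\ge s_*$, we get
$$\operatorname{Var}\varphi\le C_g\,s_*^c+C\,\mathbb E\big|B_{s_*}[\varphi]\big|^2 .$$
Now apply Proposition 4.1, for both $\eta$ and $\eta'$, to the law of $X_N-z$ given $y_{s_*}$. Here $\kappa=3/(2s_*)$. After using Cauchy–Schwarz in $z$ and letting $\eta'\to0$, we find
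$$\operatorname{Var}\big(F_\eta[g]-F_0[g]\big)\le C_g\,s_*^c+C_{g,s_*}\int|g(z)|\Big(\mathbb E\big(1+m_\theta(X_N-z)\big)^{-1/2}+\theta^{-5}\sqrt\eta\Big)d^2z .$$
Let $N\to\infty$, then $\eta\to0$, then $\theta\to0$, and finally $s_*\to0$. By Lemma 4.4, Fatou's lemma and dominated convergence, $g$ is good.

*Step 2: outside the spectrum.* Suppose that $g$ vanishes outside
$$\Omega_k=\{z:\ \mathbb E\sigma_1(X_N-z)\ge2/k\ \text{ for all }N\ge k\}.$$
For $z\in\Omega_k$, compare $(u_\eta-u_0)(X_N-z)$ with
$$\frac12\sum_i\log\Big(1+\frac{\eta^2}{\max(\sigma_i(X_N-z),1/k)^2}\Big).$$
This sum is an $\eta^2k^3$-Lipschitz function of $x$, so its variance is at most $K\eta^4k^6$.

The two quantities agree unless $\sigma_1(X_N-z)<1/k$. By (4.4), that event has probability at most $Ce^{-\sqrt N/(Ck)}$. Their difference lies between $0$ and $(u_\eta-u_0)(X_N-z)$. By the fourth moment bound in (2.3), it tends to zero in $L^2$, uniformly in $z\in\Omega_k$. Hence $g$ is good.

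The sets $\Omega_k$ increase to the set where the second alternative of (1.1) holds. So $\Delta f$ is an $L^p$-limit of sums of functions covered by Steps 1 and 2, and it is good.

*Step 3: polynomials.* Fix $\eta>0$ and $\varepsilon'>0$. Choose a real polynomial $q$ with $|q'(t)-(t+\eta^2)^{-1}|\le\varepsilon'$ on $[0,(K+L+1)^2]$. Put
$$Q(X,X^*)=\frac1{4\pi}\int\Delta f(z)\,q\big((X-z)^*(X-z)\big)\,d^2z .$$
The gradient in $x$ of $F_\eta[\Delta f]-\operatorname{Tr}Q$ has norm at most $C_f\varepsilon'$ when $\|X_N\|\le K+1$. Elsewhere it is bounded by a fixed polynomial in $\|X_N\|$. By (H2), (H3) and (4.4),
$$\limsup_{N\to\infty}\operatorname{Var}\big(F_\eta[\Delta f]-\operatorname{Tr}Q\big)\le C_f\,\varepsilon'^2 .$$
Together with (4.3) for $g=\Delta f$, this proves Theorem 1.3(i). ∎

## 5 Central limit theorems and chaos expansions

### 5.1 Proof of Theorem 1.3(ii)

Let $\psi:\mathbb C\to\mathbb C$ be smooth and compactly supported. Realize $X_N$, which is $KN$-smooth, by (4.1), and condition on $(T,U)$. The density of $\lambda$ is then $e^{-\mathcal W}$, where
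$$\mathcal W=\mathcal W_0-\sum_{i<j}\log|\lambda_i-\lambda_j|^2,\qquad\|\nabla^2\mathcal W_0\|\le KN .$$

We apply (2.1) to the vector field $Z=(\psi(\lambda_j))_{j\le N}$. The singularities of $\mathcal W$ cause no difficulty. They enter $\delta Z$ only through the quotients $(\psi(\lambda_i)-\psi(\lambda_j))/(\lambda_i-\lambda_j)$, which are bounded together with their derivatives along $Z$. Moreover, the density vanishes at collisions. We get
$$\mathbb E(\delta Z)^2\le C_\psi N+KN\,\mathbb E\sum_j|\psi(\lambda_j)|^2+2\,\mathbb E\sum_{i<j}\frac{|\psi(\lambda_i)-\psi(\lambda_j)|^2}{|\lambda_i-\lambda_j|^2}\le C_\psi N^2 .$$

The first identity in (2.1) now gives
$$\Big|\int\langle\nabla f,\psi\rangle\,d\mu_N\Big|=\frac1N\Big|\mathbb E\big[(\mathcal L_N(f)-\mathbb E\mathcal L_N(f))\,\delta Z\big]\Big|\le C_\psi\sqrt{\operatorname{Var}\mathcal L_N(f)} .$$
This holds first for smooth $f$, and then for every test function by mollification, because $\nabla f\in L^2$ and $\mu_N$ has a bounded density.

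By Lemma 4.2, these densities are bounded uniformly in $N$. So the left-hand side converges to $|\int\langle\nabla f,\psi\rangle\rho|$. If $\int|\nabla f|^2\rho>0$, this limit is positive for a suitable $\psi$. ∎

### 5.2 Proof of Theorem 1.3(iii)

The quantity $\mathbb Ee^{it(G-\mathbb EG)}-e^{-t^2\operatorname{Var}(G)/2}$ changes by at most $2|t|\sqrt{\operatorname{Var}(G-G')}$ when $G$ is replaced by $G'$. Under (a), the claim therefore follows from part (i).

Under (b), by (4.3), it suffices to show that $G=F_\eta[\Delta f]$ is asymptotically Gaussian for each fixed $\eta>0$. Constants may now depend on $f$ and $\eta$. The map $R_\eta$ is bounded in operator norm and Lipschitz in Hilbert–Schmidt norm. Hence, as a function of $x$, $G$ satisfies $|\nabla G|\le C$ and $\|\nabla^2G\|\le C/N$.

Let $d\xi_t=-\nabla V_N(\xi_t)\,dt+\sqrt2\,dW_t$ with $\xi_0=x$. The derivative $J_t=\partial\xi_t/\partial x$ solves $\dot J_t=-\nabla^2V_N(\xi_t)J_t$. For two starting points $x,x'$ driven by the same noise, (b) and Duhamel's formula give
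$$\|J_t\|\le e^{-t/K},\qquad|\xi_t-\xi_t'|\le e^{-t/K}|x-x'|,\qquad\|J_t-J_t'\|\le K\varepsilon_Ne^{-t/K}|x-x'| .$$
So the vector field
$$\Xi(x)=\int_0^\infty\mathbb E\big[J_t^{\sf t}\,\nabla G(\xi_t)\big]\,dt$$
is bounded by $C$, and its Lipschitz constant is at most $C(\varepsilon_N+N^{-1})$. The same is true of $\Gamma_G=\langle\Xi,\nabla G\rangle$. By (H2), $\operatorname{Var}\Gamma_G\to0$.

The semigroup representation of the covariance [3] reads $\operatorname{Cov}(G,\varphi)=\mathbb E\langle\Xi,\nabla\varphi\rangle$. In particular, $\mathbb E\Gamma_G=\operatorname{Var}G$. The function $\Phi(t)=\mathbb Ee^{it(G-\mathbb EG)}$ therefore satisfies
$$\big|\Phi'(t)+t\operatorname{Var}(G)\,\Phi(t)\big|\le|t|\sqrt{\operatorname{Var}\Gamma_G}.$$
Integrating gives $|\Phi(t)-e^{-t^2\operatorname{Var}(G)/2}|\le t^2\sqrt{\operatorname{Var}\Gamma_G}\to0$.

The normalized statement follows because $\operatorname{Var}\mathcal L_N(f)$ is bounded above by Theorem 1.2 and below by part (ii). ∎

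### 5.3 Proof of Theorem 1.5

By (3.3) and (3.9), after letting $\eta\to0$,
$$\mathbb E\operatorname{Var}\big(\mathcal L_N(f)\mid y_s\big)\le Cs^c\|\Delta f\|_{L^p}^2,\qquad s\le s_0 .\tag{5.1}$$
With $t=2s$, this is the first claim for $t\le2s_0$. For larger $t$ it follows from Theorem 1.2.

Now let $x$ be Gaussian. By (H2), its covariance has eigenvalues $v_i\le K$. Expand $\mathcal L_N(f)$ in the orthonormal Hermite basis attached to the eigenvectors, with coefficients $a_\alpha$. Mehler's formula gives
$$\mathbb E\operatorname{Var}\big(\mathcal L_N(f)\mid y_s\big)=\sum_\alpha a_\alpha^2\Big(1-\prod_i(1+s/v_i)^{-\alpha_i}\Big).$$
For $s=s_0/d$ and $|\alpha|\ge d$, the product is at most $(1+s_0/K)^{-1}$. The second claim now follows from (5.1). ∎

## References

[1] J. Alt and T. Krüger (2021). Inhomogeneous circular law for correlated matrices. *J. Funct. Anal.* **281**. arXiv:2005.13533.

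[2] Y. Ameur, H. Hedenmalm and N. Makarov (2011). Fluctuations of eigenvalues of random normal matrices. *Duke Math. J.* **159**.

[3] D. Bakry, I. Gentil and M. Ledoux (2014). *Analysis and Geometry of Markov Diffusion Operators*. Springer.

[4] C. Bordenave and M. Capitaine (2016). Outlier eigenvalues for deformed i.i.d. random matrices. *Comm. Pure Appl. Math.* **69**.

[5] P. Bourgade, G. Cipolloni and J. Huang (2024). Fluctuations for non-Hermitian dynamics. arXiv:2409.02902.

[6] S. Chatterjee (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* **143**.

[7] G. Cipolloni, L. Erdős and O. Kolupaiev (2026). The non-Hermitian minor process. arXiv:2605.21265.

[8] G. Cipolloni, L. Erdős and O. Kolupaiev (2026). Perimeter law for eigenvalues of complex i.i.d. matrices. arXiv:2612.33225.

[9] G. Cipolloni, L. Erdős and D. Schröder (2023). Central limit theorem for linear eigenvalue statistics of non-Hermitian random matrices. *Comm. Pure Appl. Math.* **76**. For mesoscopic scales, see [11].

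[10] G. Cipolloni, L. Erdős and D. Schröder (2021). Fluctuation around the circular law for random matrices with real entries. *Electron. J. Probab.* **26**.

[11] G. Cipolloni, L. Erdős and D. Schröder (2022). Mesoscopic central limit theorem for non-Hermitian random matrices. arXiv:2210.12060.

[12] R. Eldan (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* **23**.

[13] F. Golse, P.-L. Lions, B. Perthame and R. Sentis (1988). Regularity of the moments of the solution of a transport equation. *J. Funct. Anal.* **76**.

[14] A. Guionnet and O. Zeitouni (2000). Concentration of the spectral measure for large matrices. *Electron. Comm. Probab.* **5**.

[15] U. Haagerup and H. Schultz (2009). Invariant subspaces for operators in a general II₁-factor. *Publ. Math. IHÉS* **109**.

[16] J. B. Hough, M. Krishnapur, Y. Peres and B. Virág (2009). *Zeros of Gaussian Analytic Functions and Determinantal Point Processes*. American Mathematical Society.

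[17] F. Murat (1978). Compacité par compensation. *Ann. Scuola Norm. Sup. Pisa* **5**.

[18] I. Nourdin and G. Peccati (2010). Universal Gaussian fluctuations of non-Hermitian matrix ensembles: from weak convergence to almost sure CLTs. arXiv:1002.1212.

[19] I. Nourdin, G. Peccati and G. Reinert (2009). Second order Poincaré inequalities and CLTs on Wiener space. *J. Funct. Anal.* **257**.

[20] S. O'Rourke and D. Renfrew (2016). Central limit theorem for linear eigenvalue statistics of elliptic random matrices. *J. Theoret. Probab.* **29**.

[21] B. Rider and J. W. Silverstein (2006). Gaussian fluctuations for non-Hermitian random matrix ensembles. *Ann. Probab.* **34**.

[22] B. Rider and B. Virág (2007). The noise in the circular law and the Gaussian free field. *Int. Math. Res. Not.*, rnm006.

[23] A. Sankar, D. A. Spielman and S.-H. Teng (2006). Smoothed analysis of the condition numbers and growth factors of matrices. *SIAM J. Matrix Anal. Appl.* **28**.

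[24] P. Śniady (2002). Random regularization of Brown spectral measure. *J. Funct. Anal.* **193**.

[25] T. Tao and V. Vu, with an appendix by M. Krishnapur (2010). Random matrices: universality of ESDs and the circular law. *Ann. Probab.* **38**.

[26] E. Thoma (2022). Overcrowding and separation estimates for the Coulomb gas. arXiv:2210.05902.
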